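\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Product separability for stable subgroups]{A short proof of product separability in Morse local-to-global groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mineh and Spriano proved that separability passes from the stable subgroups of a Morse local-to-global group to their finite products. We give a short proof that needs no combination theorem. It separates a product from a given element by covering the product with finitely many cosets of subgroups, each of which is stable or has finite index.
\end{abstract}

\maketitle

\section{Introduction}

A subset \(U\) of a group \(G\) is \emph{separable} if it is closed in the profinite topology. Explicitly, for every \(g \notin U\) there is a finite index normal subgroup \(N\) of \(G\) with \(g \notin NU\), so that finite quotients of \(G\) detect membership in \(U\).

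A product of separable subgroups need not be separable, but negative curvature often forces it to be. Finitely generated subgroups of free groups are separable by a theorem of Hall \cite{Hall}, and Ribes and Zalesskii showed that their products are too \cite{RZ}. Minasyan proved the corresponding statement for quasiconvex subgroups of a hyperbolic group, provided that all of these subgroups are separable \cite{Min}. There are also versions for relatively hyperbolic groups, due to Minasyan and Mineh \cite{MM}, and for virtually special groups, due to Shepherd \cite{She}.

The \emph{Morse local-to-global} (MLTG) property of Russell, Spriano and Tran asks that Morse quasigeodesics can be recognised from their subpaths of bounded length. It holds in CAT(0) groups, mapping class groups and closed 3-manifold groups, among others \cite{RST}. In this setting the role of quasiconvex subgroups is played by the \emph{stable} subgroups of Durham and Taylor \cite{DT}. Our purpose is to give a simpler proof of the following result.

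\begin{thm}[Mineh--Spriano \cite{MS}]\label{thm:main}
Suppose that \(G\) is a finitely generated MLTG group all of whose stable subgroups are separable. If \(H_1, \dots, H_n \leqslant G\) are stable, then \(H_1 \cdots H_n\) is separable in \(G\).
\end{thm}

The proof in \cite{MS}, whose scheme goes back to \cite{Min}, shortens the product by merging two of its factors. It takes a sequence of finite index subgroups of \(H_1\) and of \(H_2\), shows that their joins are stable by the combination theorem \cite[Theorem~3.1]{RST}, and applies induction to products involving these joins. Excluding a given element \(g\) from one of the resulting sets takes a separate geometric argument, together with a passage to subsequences and a second use of induction.

We join all \(n\) factors at once. A single finite quotient cuts \(H_1 \cdots H_n\) into finitely many pieces, and each piece that this quotient fails to distinguish from \(g\) lies in \emph{one coset of one stable subgroup}. The stability of the subgroup and the fact that the coset misses \(g\) both follow from the same property of a graph of cosets. So the combination theorem is not needed, nor are normal forms or sequences, and the induction hypothesis is used only to choose the quotient. Apart from the definitions, we quote just two elementary facts about Morse quasigeodesics, which hold in every geodesic space (Lemma~\ref{lem:standard}).

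Several ingredients come from earlier work. Using induction to dispose of factorisations with a short term is an idea from \cite{Min, MS}. Applying a local-to-global principle to broken geodesics is the method of \cite{Git, RST, MS}, and Lemmas~\ref{lem:corner} and~\ref{lem:chain} are counterparts of the two geometric lemmas proved in \cite[Section~2]{MS}. The finiteness argument in Lemma~\ref{lem:corner} is familiar from the study of intersections of quasiconvex subgroups; compare \cite{Sho}. Cutting a product into pieces is standard (see \cite[Section~2.5]{She}), and our chains of cosets resemble the routes of \cite{She} and the amalgamation chains of Otto \cite{Ott}.

The subgroups that we construct never re-enter the induction, so their stability matters only because it makes them separable. When \(G\) is \emph{LERF}, meaning that its finitely generated subgroups are all separable, we can therefore make do with the \emph{weak} MLTG property of Dru\c{t}u, Spriano and Zbinden. This property holds in every group with a bounded quasigeodesic combing \cite{DSZ}.

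\begin{cor}\label{cor:weak}
In a finitely generated LERF group with the weak MLTG property, every product of finitely many stable subgroups is separable.
\end{cor}

\section{Preliminaries}

Throughout, \(G\) is a group with a fixed finite generating set. We work in its Cayley graph, on which \(G\) acts isometrically by left multiplication. We write \(|x|\) for word length, so that \(d(x,y) = |x^{-1}y|\) for \(x, y \in G\), and \([x,y]\) for a geodesic from \(x\) to \(y\). The conjugate \(aHa^{-1}\) is denoted by \(H^a\).

A \emph{\((\lambda,c)\)-quasigeodesic} is a map \(\gamma\) from an interval to the Cayley graph satisfying
\[
\tfrac{1}{\lambda}|s-t| - c \leq d(\gamma(s),\gamma(t)) \leq \lambda|s-t| + c
\]
for all \(s\) and \(t\). Edge paths are parametrised by arc length. If the length of an edge path exceeds the distance between its endpoints by at most \(c\), then the same is true of each subpath, so the path is a \((1,c)\)-quasigeodesic.

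\begin{defn}[Morse quasigeodesic]
A \emph{gauge} is a function \(M \colon [1,\infty) \times [0,\infty) \to [0,\infty)\). A quasigeodesic \(\gamma\) is \emph{\(M\)-Morse} if, for all \(s \leq t\) and all \(\lambda', c'\), every \((\lambda',c')\)-quasigeodesic from \(\gamma(s)\) to \(\gamma(t)\) is within Hausdorff distance \(M(\lambda',c')\) of \(\gamma|_{[s,t]}\). An \(M\)-Morse \((\lambda,c)\)-quasigeodesic is called an \emph{\((M;\lambda,c)\)-Morse quasigeodesic}. This property passes to subpaths.
\end{defn}

\begin{defn}[MLTG property]\label{def:mltg}
The group \(G\) has the \emph{MLTG property} if for all \(M, \lambda, c\) there are \(L, M', \lambda', c'\) with the following property. Any path whose subpaths of parameter length at most \(L\) are \((M;\lambda,c)\)-Morse quasigeodesics is itself an \((M';\lambda',c')\)-Morse quasigeodesic.
\end{defn}

\begin{defn}[Stable subgroup]
A subgroup \(H \leqslant G\) is \emph{stable} if there are a gauge \(M\) and a constant \(\mu\) such that all geodesics between points of \(H\) are \(M\)-Morse and stay within distance \(\mu\) of \(H\). We then call \(H\) \emph{\((M,\mu)\)-stable}. By translation, each left coset of \(H\) has the same property.
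\end{defn}

\begin{lemma}[{\cite[Lemmas~2.2 and~2.3]{Cor}, \cite[Section~2.2]{RST}}]\label{lem:standard}
The following hold in any geodesic space.
\begin{enumerate}
\item If two sides of a geodesic triangle are \(M\)-Morse, then the third is \(M'\)-Morse and lies in the \(\delta\)-neighbourhood of their union, where \(M'\) and \(\delta\) depend only on \(M\).
\item A \((\lambda',c')\)-quasigeodesic with the same endpoints as an \((M;\lambda,c)\)-Morse quasigeodesic is Morse, with gauge depending only on \(M, \lambda, c, \lambda', c'\).
\end{enumerate}
\end{lemma}

\begin{rmk}\label{rmk:conj}
If \(H\) is \((M,\mu)\)-stable and \(a \in G\), then \(H^a\) is stable. Indeed, adding a segment of length \(|a|\) at each end turns a geodesic between points of \(H^a\) into a \((1,4|a|)\)-quasigeodesic between points of \(aH\). This path is uniformly Morse by Lemma~\ref{lem:standard}(2), and it stays within \(M(1,4|a|) + \mu + |a|\) of \(H^a\).
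\end{rmk}

We first show that the shortest way from one stable coset to another through their intersection is almost geodesic.

\begin{lemma}\label{lem:corner}
For any stable subgroups \(H, K \leqslant G\) there are a gauge \(M_1\) and a constant \(\rho\) with the following property. Let \(A\) and \(B\) be intersecting left cosets of \(H\) and \(K\) respectively, and let \(x \in A\) and \(y \in B\). If \(z\) minimises \(d(x,z) + d(z,y)\) over \(A \cap B\), then \([x,z] \ast [z,y]\) is an \((M_1;1,\rho)\)-Morse quasigeodesic.
\end{lemma}

\begin{proof}
Say that \(H\) and \(K\) are both \((M,\mu)\)-stable, and put \(D = \delta + \mu\), with \(\delta\) as in Lemma~\ref{lem:standard}(1). Only finitely many elements of \(HK\) have length at most \(2D\). So there is a constant \(E\) such that each of them can be written as \(hk\) with \(h \in H\), \(k \in K\) and \(|h| \leq E\).

The closed \(D\)-neighbourhoods of \(A\) and \(B\) cover \([x,y]\), and both meet it. By connectedness, some point \(w \in [x,y]\) is within \(D\) of points \(a \in A\) and \(b \in B\). The element \(a^{-1}b = (a^{-1}z)(z^{-1}b)\) lies in \(HK\) and has length at most \(2D\), so we may write \(a^{-1}b = hk\) as above. Then \(z' = ah = bk^{-1}\) lies in \(A \cap B\) and is within \(D+E\) of \(w\). Hence
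\[
d(x,z) + d(z,y) \leq d(x,z') + d(z',y) \leq d(x,y) + 2(D+E).
\]
Thus \([x,z] \ast [z,y]\) is a \((1,\rho)\)-quasigeodesic for \(\rho = 2(D+E)\). Part (1) of Lemma~\ref{lem:standard} gives a uniform gauge for \([x,y]\), and part (2) then gives \(M_1\).
\end{proof}

Now fix stable subgroups \(H_1, \dots, H_n\). A \emph{chain} is a sequence \(B_1, \dots, B_k\), each term a left coset of some \(H_i\), whose \emph{junctions} \(B_j \cap B_{j+1}\) are all nonempty. It is \emph{\(L\)-spaced} if any two consecutive junctions are at distance greater than \(L\).

\begin{lemma}\label{lem:chain}
If \(G\) has the MLTG property, then there are \(L, M', \lambda, c, \mu\) such that the following holds for every \(L\)-spaced chain \(B_1, \dots, B_k\). Any \(x \in B_1\) and \(y \in B_k\) are joined by an edge path that is an \((M';\lambda,c)\)-Morse quasigeodesic, meets every junction, and stays within \(\mu\) of \(B_1 \cup \dots \cup B_k\).
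\end{lemma}

\begin{proof}
Say that every \(H_i\) is \((M,\mu)\)-stable. Choose \(M_1 \geq M\) and \(\rho\) satisfying Lemma~\ref{lem:corner} for all pairs of these subgroups, and let \(L, M', \lambda, c\) be given by the MLTG property applied to \(M_1, 1, \rho\).

Put \(x_0 = x\) and \(x_k = y\). For \(0<j<k\), choose \(x_j \in B_j \cap B_{j+1}\) so that the path
\[
p = [x_0,x_1] \ast \dots \ast [x_{k-1},x_k]
\]
is as short as possible. Its \(j\)th segment has endpoints in \(B_j\), so it is \(M\)-Morse and stays within \(\mu\) of \(B_j\). By minimality and Lemma~\ref{lem:corner}, any two consecutive segments form an \((M_1;1,\rho)\)-Morse quasigeodesic. All segments other than the first and last are longer than \(L\), so a subpath of length at most \(L\) lies in one segment or in two consecutive ones. The MLTG property now applies to \(p\).
\end{proof}

\section{Separability of products}

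We will use that translates and finite unions of separable sets are separable. Also, finitely many conditions of the form \(x \notin NU\), with \(U\) separable and \(x \notin U\), can be met by a single finite index normal subgroup \(N\): choose one for each condition and intersect them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on \(n\), the case \(n=1\) being assumed. Let \(n \geq 2\), write \(P = H_1 \cdots H_n\), and fix \(g \notin P\). We must find a separable set that contains \(P\) but not \(g\). Take \(L, M', \lambda, c, \mu\) from Lemma~\ref{lem:chain}, and put \(R = \max\{L, \lambda(|g|+c)\}\).

Let \(Z \subseteq P\) be the union of the finitely many sets
\[
H_1 \cdots H_{i-1}\, s\, H_{i+1} \cdots H_n = H_1 \cdots H_{i-1} H_{i+1}^s \cdots H_n^s\, s,
\]
where \(1<i<n\), \(s \in H_i\) and \(|s| \leq R\). (If \(n = 2\), then \(Z\) is empty.) By induction and Remark~\ref{rmk:conj}, \(Z\) is separable. So is each \(H_i\), and hence there is a finite index normal subgroup \(N\) of \(G\) such that
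\begin{enumerate}
\item[(a)] \(g \notin NZ\);
\item[(b)] for each \(i\), every element of \(NH_i\) of length at most \(R\) lies in \(H_i\).
\end{enumerate}

Write \(H_i' = H_i \cap N\). Then \(P\) is a union of finitely many \emph{pieces} \(H_1'h_1 \cdots H_n'h_n\) with \(h_i \in H_i\), and it is enough to enclose each piece in a separable set that misses \(g\). Fix a piece, put \(a_0 = 1\), and define
\[
a_i = h_1 \cdots h_i, \qquad J_i = a_{i-1}H_i'a_{i-1}^{-1}, \qquad J = \langle J_1, \dots, J_n \rangle \leqslant N.
\]
Then
\[
H_1'h_1 \cdots H_n'h_n = J_1 \cdots J_n a_n \subseteq Ja_n \subseteq Na_n.
\]
If \(g \notin Na_n\), the separable set \(Na_n\) will do. So assume that \(g \in Na_n\). We will show that \(Ja_n\) is separable and misses \(g\).

Let \(A_i = a_{i-1}H_i = a_iH_i\). Form a graph \(\Gamma\) whose vertices of \emph{type} \(i\), for \(1 \leq i \leq n\), are the cosets \(uA_i\) with \(u \in J\). Vertices of different types are regarded as distinct. Two vertices are adjacent when their types differ by one and they intersect as subsets of \(G\). The group \(J\) acts on \(\Gamma\), and \(A_1, \dots, A_n\) is a path because \(a_i \in A_i \cap A_{i+1}\). Each \(J_i\) fixes the vertex \(A_i\), so \(J\) preserves the component containing this path. Every vertex is a \(J\)-translate of some \(A_i\), so \(\Gamma\) is connected.

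\medskip
\noindent\underline{\emph{Claim:}} Every embedded path in \(\Gamma\) is an \(R\)-spaced chain.
\smallskip

Let \(A, B, C\) be consecutive vertices of such a path, with \(B\) of type \(i\). Take \(x \in A \cap B\) and \(y \in B \cap C\), and suppose that the element \(s = x^{-1}y \in H_i\) has length at most \(R\).

If \(A\) and \(C\) have the same type \(j\), then \(x\) and \(y\) both lie in \(NA_j = a_jNH_j\), so \(s\) lies in the subgroup \(NH_j\). By (b) we have \(s \in H_j\). Thus \(A = xH_j = yH_j = C\), which is impossible in an embedded path.

Otherwise, by symmetry, we may take \(A\) to have type \(i-1\) and \(C\) to have type \(i+1\). Then \(x \in NA_{i-1} \subseteq NH_1 \cdots H_{i-1}\). Since \(y \in Na_iH_{i+1}\) and \(g \in Na_n\), we also have
\[
y^{-1}g \in NH_{i+1}a_i^{-1}a_n \subseteq NH_{i+1} \cdots H_n.
\]
Hence \(g = x\, s\, (y^{-1}g) \in NZ\), contrary to (a). This proves the claim.

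\medskip
Since \(R \geq L\), Lemma~\ref{lem:chain} applies to every embedded path in \(\Gamma\). We use it twice.

\smallskip
\emph{The coset \(Ja_n\) is separable.} Given \(u \in J\), take an embedded path in \(\Gamma\) from \(A_1 = H_1\) to \(uA_1 = uH_1\). It yields an \((M';\lambda,c)\)-Morse quasigeodesic from \(1\) to \(u\) that stays within \(\mu\) of the set \(Y = JA_1 \cup \dots \cup JA_n\). Every geodesic \([1,u]\) therefore stays within \(M'(1,0) + \mu\) of \(Y\), and by Lemma~\ref{lem:standard}(2) it is Morse with a gauge independent of \(u\). As \(H_i'\) has finite index in \(H_i\), the set \(A_i\) is a finite union of right cosets of \(J_i\). So \(Y\) is a finite union of right cosets of \(J\), and lies in a bounded neighbourhood of \(J\). It follows that \(J\) is stable. By hypothesis \(J\) is separable, and so is \(Ja_n\).

\smallskip
\emph{The coset \(Ja_n\) misses \(g\).} If \(g = ua_n\) with \(u \in J\), then \(uA_n = gH_n\). Take an embedded path in \(\Gamma\) from \(A_1\) to \(uA_n\). Its ends have types \(1\) and \(n\), so it has at least \(n-1\) junctions. It yields a \((\lambda,c)\)-quasigeodesic edge path from \(1\) to \(g\) that meets all of these junctions and has length at most \(\lambda(|g|+c) \leq R\). Consecutive junctions are more than \(R\) apart, so there can be only one. Thus \(n=2\) and \(H_1 \cap gH_2 \neq \emptyset\). But then \(g \in H_1H_2 = P\), a contradiction.
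\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
By its definition in \cite{DSZ}, the weak MLTG property implies the condition of Definition~\ref{def:mltg} with the conclusion weakened to ``is itself a \((\lambda',c')\)-quasigeodesic''. Lemma~\ref{lem:chain} therefore holds without the assertion that the path is \(M'\)-Morse. In the proof of Theorem~\ref{thm:main}, that assertion served only to show that \(J\) is separable. Stable subgroups are finitely generated \cite{DT}, and hence so are the subgroups \(H_i\), \(J_i\) and \(J\). Since \(G\) is LERF, they are all separable, and the rest of the proof is unchanged.
\end{proof}

\end{document}
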